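\documentclass[aps,pra,onecolumn,showpacs]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\av}[1]{\overline{#1}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Coherent Backscattering of Guided Matter Waves: Exact Dynamics from Diffusion to Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The interference peaks in the momentum distribution of a matter wave launched in a smooth random potential are calculated nonperturbatively, for a waveguide with any number of modes. The width and area of the coherent backscattering (CBS) peak, and the height and area of the coherent forward scattering (CFS) peak, are obtained in closed form at all times, from ballistic motion to Anderson localization. One rational function of time determines all four. In particular, the CFS height is the Legendre transform of the inverse CBS width, in units of the localization length. For a single mode, the entire CBS line shape is found for arbitrary coherence length of the packet.
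\end{abstract}

\pacs{03.75.-b, 05.60.Gg, 42.25.Dd, 72.15.Rn}
\maketitle

A wave packet in a random potential first moves ballistically, then diffuses, and may finally be stopped by interference \cite{Anderson}. This last stage, Anderson localization, has been imaged with ultracold atoms in waveguides \cite{Billy} and in three dimensions \cite{ThreeD}. The diffusive and the frozen state are both well understood. Few exact results describe how one turns into the other, because the crossover has no small parameter.

Cherroret \emph{et al.} \cite{Cherroret} proposed to follow this crossover through the coherent backscattering (CBS) peak of the momentum distribution, which was observed soon afterwards \cite{Josse}. For diffusion with constant $D$ in $d$ dimensions, they found an intrinsic peak width $(2Dt)^{-1/2}$ and, for a packet of momentum spread $\Delta k$, a contrast $(1+2D\Delta k^2t)^{-d/2}$. At the onset of localization they relied on the approximate self-consistent theory \cite{VW}. Later studies of the CBS width combined that theory with numerics \cite{Ghosh}, and localization was found to produce a second, coherent forward scattering (CFS) peak \cite{Karpiuk,Lee}. Exact time dependences are known for wires with a number of modes $N\to\infty$, where supersymmetry gives the CFS height \cite{MMA,Marinho} and local correlators such as the return probability \cite{KO}. The CBS width is not a local correlator and is not covered by these results. For $N=1$, Berezinskii's equations \cite{Berezinskii} have yielded local correlators and long-time asymptotics \cite{GDP}. The final density profile is also known \cite{Gogolin}.

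In this paper, we obtain the CBS width and area, and the CFS height and area, for every $N$ and at all times. The width law is, to our knowledge, new even for $N\to\infty$, and it implies a parameter-free relation between the two peaks. For $N=1$ we also find the complete CBS line shape. The diffusive laws of Ref.~\cite{Cherroret} for motion along a guide, and the time-reversal-invariant results of Refs.~\cite{Marinho,KO}, follow as limits. The main step is to show that the transmission eigenvalues between the two halves of an absorbing guide are given by a Laguerre ensemble.

Consider noninteracting atoms in a guide with $N$ open transverse modes. We set $\hbar$ and the longitudinal velocity $v$ to one. For weak disorder, the envelopes $\psi_\pm(x)\in\mathbb C^N$ of the waves $e^{\pm ik_0x}$ evolve with
\begin{equation}\label{H}
H=\begin{pmatrix}-i\partial_x+V(x)&B(x)\\ B^*(x)&i\partial_x+V^*(x)\end{pmatrix}.
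\end{equation}
Here $V=V^\dagger$ and $B=B^T$ are independent centered Gaussian white noises, with $\av{BB}=0$ and
\begin{equation}\label{noise}
\av{V_{ab}(x)V_{cd}(0)}=\frac{\delta_{ad}\delta_{bc}}{N\ell_s}\,\delta(x),\qquad
\av{B_{ab}(x)B^*_{cd}(0)}=\frac{\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}}{(N+1)\ell}\,\delta(x).
\end{equation}
The lengths $\ell_s$ and $\ell$ are the mean free paths for forward and backward scattering, $D=\ell/2$, and $\xi=(N+1)\ell$ is the localization length. This is the standard model of equivalent channels \cite{DMPK}. For $N=1$ it is the weak-disorder limit of the Schr\"odinger equation, and for $N\gg1$ it is equivalent to the sigma model of thick wires \cite{BF}.

The packet starts in mode $a$, with a Gaussian momentum distribution of mean $k_0$ and variance $\Delta k^2$. We take the potential to be smooth, so that scattering is mostly forward:
\begin{equation}\label{regime}
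k_0^{-1}\ll\ell_s\ll\ell,\ t,\ \Delta k^{-1}.
\end{equation}
Throughout, ``exact'' refers to the model (\ref{H}) in this limit. Nothing is assumed about $N$, $t/\xi$ or $\Delta k\,\xi$.

We first state the results. For $|q|\ll\ell_s^{-1}$, the mean momentum distribution in mode $b$ is
\begin{subequations}\label{rho}
\begin{align}
\av\rho_b(-k_0+q,t)&=\frac{\ell_s}{N}\Big[\cB_0(t)+\delta_{ab}\int\rmd x\,e^{-iqx-\Delta k^2x^2/2}\,\cB(x,t)\Big],\\
\av\rho_b(k_0+q,t)&=\frac{\ell_s}{N}\Big[2-\cB_0(t)+\delta_{ab}\int\rmd x\,e^{-iqx-\Delta k^2x^2/2}\,\cF(x,t)\Big].
\end{align}
\end{subequations}
A subscript $q$ denotes the Fourier transform in $x$, and a tilde will denote the Laplace transform $\int_0^\infty\rmd t\,e^{-st}$. Thus $\cB_q(t)$ and $\cF_q(t)$ are the CBS and CFS line shapes for an initial plane wave, in units of the mean background $\ell_s/N$. We define the intrinsic CBS width $1/X(t)$ by
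\begin{equation}\label{Xdef}
s\tilde X(s)=\int\frac{\rmd q}{\pi}\,\frac{1-s\tilde\cB_q(s)}{q^2+s^2}.
\end{equation}
The term $s^2$ accounts for ballistic retardation and is negligible once $X\ll t$. Then $X=\int\rmd q\,(1-\cB_q)/\pi q^2$, so that a Lorentzian peak has half width $1/X$ and a Gaussian peak has standard deviation $\sqrt{2/\pi}/X$. The width is resolved when $\Delta k\,X\ll1$. When $\Delta k\,X\gg1$, one measures instead the areas of the peaks, through the contrasts
\begin{equation}\label{contrast}
C_{\rm CBS}(t)\simeq\sqrt{2\pi}\,\cB(0,t)/\Delta k,\qquad
C_{\rm CFS}(t)\simeq\sqrt{2\pi}\,\cF(0,t)/\Delta k .
\end{equation}
These are the two scenarios distinguished in Ref.~\cite{Cherroret}.

Let $\langle\cdots\rangle$ be the average over the Laguerre ensemble of $N$ positive numbers $y_i$, with density proportional to $\prod_{i<j}|y_i-y_j|\prod_ie^{-y_i}$. With $\tau=t/\xi$, define
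\begin{equation}\label{f}
f(\tau)=\frac{\tau}{N}\Big\langle\sum_{i=1}^Ne^{-\tau y_i}\Big\rangle,\qquad K(\tau)=f-\tau f'.
\end{equation}
Our main result is that, for all $N$ and $t$,
\begin{align}
X(t)&=\xi f,\label{R1}\\
\cB(0,t)&=\frac1{3\xi}\Big[1+K+\frac N\tau(f+K)-2f''\Big],\label{R2}\\
\cF_0(t)&=K,\label{R3}\\
\cF(0,t)&=\frac2{3\xi}\Big[1+\frac N\tau(f-2K)+\Big(1-\frac{\tau^2}2\Big)f''\Big].\label{R4}
\end{align}
The function $f$ is rational, since for ordered $y_i$ the integrand is a polynomial times an exponential of the spacings. For example,
\begin{equation}
f=\frac{\tau}{1+\tau}\quad(N=1),\qquad
f=\frac{\tau}{2+\tau}\Big[1+\frac1{(1+\tau)^2}\Big]\quad(N=2).
\end{equation}
Eliminating $f$ between Eqs.~(\ref{R1}) and (\ref{R3}) gives a relation between the CFS height and the CBS width in which $N$ does not appear:
\begin{equation}\label{twin}
\xi\,\cF_0(t)=X(t)-t\,\frac{\rmd X}{\rmd t}.
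\end{equation}

We begin the derivation with Eq.~(\ref{rho}). By translation invariance, $\av\rho$ is linear in the initial momentum distribution, so it suffices to treat a plane wave $k_0+p$. By Parseval's identity, the Laplace transform of a transition probability is $\int|\mathcal A_E|^2\rmd E/2\pi$, where $\mathcal A_E$ is the matrix element of $(E+is/2-H)^{-1}$.

Let $u(x)$ solve $\partial_xu=-iVu$, with $u(0)$ uniform on $U(N)$. The transformation $\mathrm{diag}(e^{iEx}u,e^{-iEx}u^*)$ removes both $V$ and $E$. It replaces $B$ by $e^{-2iEx}u^\dagger Bu^*$, which by Eq.~(\ref{noise}) has the same law as $B$ and is independent of $u$. Let $G(x,x')$ be the remaining Green function at energy $is/2$, and $\phi_a(x)$ the $a$th column of $u^\dagger(x)$. The backward and forward amplitudes are
\begin{subequations}
\begin{align}
\mathcal A^-_E&=\iint\rmd x\,\rmd x'\,e^{-i(q+E)x+i(p-E)x'}\,\phi_b^T(x)\,G_{-+}(x,x')\,\phi_a(x'),\\
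\mathcal A^+_E&=\iint\rmd x\,\rmd x'\,e^{-i(q-E)x+i(p-E)x'}\,\phi_b^\dagger(x)\,G_{++}(x,x')\,\phi_a(x').
\end{align}
\end{subequations}
We have $\av{\phi_a\phi_b^T}=0$ and $\av{\phi_a(x)\phi_b^\dagger(0)}=\delta_{ab}N^{-1}e^{-|x|/2\ell_s}$. Since $u$ is a Brownian motion on a compact group, the fourth cumulant of $\phi$ also has range $\ell_s$. The law of $G$ does not depend on $\ell_s$. Per unit length, the cumulant therefore contributes $O(\ell_s^3)$ to $\av{|\mathcal A_E|^2}$, against $O(\ell_s^2)$ for pair contractions, and drops out in the limit (\ref{regime}).

Each contraction identifies two arguments of the Green functions and gives a factor $A(E)/N$, where $A(E)=\int\rmd x\,e^{iEx-|x|/2\ell_s}$ and $\int A^2\rmd E/2\pi=2\ell_s$. Contracting the two initial and the two final vectors gives the backgrounds. For $a=b$ there is one more contraction in each direction. For $\mathcal A^-$ it is the crossed one, which is evaluated with the reciprocity relation $G_{-+}(x,x')=G_{-+}^T(x',x)$. For $\mathcal A^+$ it closes each amplitude on itself, and its disconnected part is the unscattered wave, which is negligible for $t\gg\ell_s$. This gives Eq.~(\ref{rho}), with
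\begin{equation}\label{BF}
\tilde\cB(x)=\frac2N\av{\|G_{-+}(x,0)\|^2},\qquad
\tilde\cF(x)=\frac2N\av{\tr\delta G_{++}(x,x)\,[\tr\delta G_{++}(0,0)]^*},
\end{equation}
where $\|Y\|^2=\tr YY^\dagger$ and $\delta G=G-\av G$. No further approximation enters Eqs.~(\ref{R1})--(\ref{R4}).

Although the width is a nonlocal quantity, current conservation reduces it to a local one. Let $\sigma_{x,z}$ be Pauli matrices acting on the direction of motion. Introduce the normalized density propagator $\tilde P(x)=\av{\|G(x,0)\|^2}/2N$ and the current correlator $J(x)=\av{\tr\sigma_zG(x,0)\sigma_zG^\dagger(x,0)}/2N$. Mirror symmetry and reciprocity give $J=\tilde P-\tilde\cB$. For $x\ne x'$, the wave equation implies
\begin{equation}\label{current}
\partial_x(G^\dagger\sigma_zG)=-s\,G^\dagger G,\qquad
\partial_{x'}(G\sigma_zG^\dagger)=s\,GG^\dagger .
\end{equation}
Hence $J''=s^2\tilde P$ away from the origin. As $G$ decays at infinity,
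\begin{equation}\label{J}
J(x)=s^2\int_{|x|}^\infty\rmd x'\,(x'-|x|)\,\tilde P(x').
\end{equation}
The Fourier transform of this equation is $1-s\tilde\cB_q=(1-s\tilde P_q)(1+s^2/q^2)$. Inserting it in Eq.~(\ref{Xdef}), and then using Eq.~(\ref{J}) at $x=0$, we obtain
\begin{equation}\label{XJ}
\tilde X=\int\rmd x\,|x|\,\tilde P(x)=2J(0)/s^2 .
\end{equation}
The inverse CBS width is thus exactly the mean absolute displacement of an atom.

We now need the distribution of $G$ at coinciding points. Let $r_L$ and $r_R$ be the reflection matrices of the half guides $x<0$ and $x>0$ at energy $is/2$. At $x=0$, solutions that decay to the left have the form $(r_L\psi,\psi)$, and those that decay to the right have the form $(\psi,r_R\psi)$. Let $\Pi$ project on the second subspace along the first. Since $G$ jumps by $-i\sigma_z$ at $x=x'$,
\begin{equation}\label{Gamma}
\Gamma\equiv iG(0^+,0)=\Pi\sigma_z=\begin{pmatrix}M&Mr_L\\ r_RM&r_RMr_L\end{pmatrix},\qquad M=(1-r_Lr_R)^{-1}.
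\end{equation}
The matrices $r_L$ and $r_R$ are independent, and their law is known \cite{BPB}. Each equals $U\sqrt{\lambda/(1+\lambda)}\,U^T$, where $U$ is uniform on $U(N)$ and the diagonal matrix $\lambda$ has entries $y_i/\alpha$. Here $\alpha=s\xi$, and the $y_i$ follow the Laguerre ensemble above. It is the stationary law of the diffusion that $\lambda$ performs as the guide is lengthened, whose generator is
\begin{equation}\label{gen}
\mathcal L=\frac2\xi\sum_i\frac1{\mathsf p}\,\partial_{\lambda_i}\,\lambda_i(1+\lambda_i)\,\mathsf p\,\partial_{\lambda_i},\qquad
\mathsf p\propto\prod_{i<j}|\lambda_i-\lambda_j|\prod_ie^{-\alpha\lambda_i}.
\end{equation}

To combine the two halves, we use the group of transfer matrices $g$, defined by $g^\dagger\sigma_zg=\sigma_z$ and $\sigma_xg^*\sigma_x=g$. Each element can be written $g=k\,e^{\sigma_x\theta}k'$, with $\theta$ a nonnegative diagonal matrix and $k,k'$ of the form $\mathrm{diag}(U,U^*)$. The Haar measure, which is both left and right invariant, is \cite{DMPK}
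\begin{equation}\label{Haar}
\rmd g=\rmd k\,\rmd k'\prod_{i<j}|\sinh^2\theta_i-\sinh^2\theta_j|\prod_i\rmd\sinh^2\theta_i .
\end{equation}
Write the two decaying subspaces as $g_L(0,\psi)$ and $g_R(\psi,0)$, choosing the irrelevant right factors $k'$ uniformly. Then $\lambda_i=\sinh^2\theta_i$ and $\tr gg^\dagger=2N+4\sum_i\lambda_i$ for each half. The joint law is therefore proportional to
\begin{equation}
\exp\Big[-\frac\alpha4\tr\big(g_Lg_L^\dagger+g_Rg_R^\dagger\big)\Big]\,\rmd g_L\,\rmd g_R .
\end{equation}
From here on, $\theta$ denotes the relative coordinate, defined by $g_R^{-1}g_L=k\,e^{\sigma_x\theta}k'$, and $g=g_Rk\,e^{\sigma_x\theta/2}$ denotes the midpoint. With $c=\cosh\theta$, we have $g_Lg_L^\dagger+g_Rg_R^\dagger=2gcg^\dagger$. By invariance of the measure, the law becomes
\begin{equation}\label{mid}
e^{-(\alpha/2)\tr cQ}\,\rmd g\,\prod_{i<j}|c_i^2-c_j^2|\prod_ic_i\,\rmd c_i,\qquad Q=g^\dagger g .
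\end{equation}

The integral over $g$ is Gaussian in suitable coordinates, an instance of the flat symplectic coordinates of Ref.~\cite{McDuff}. Write $g=k\,e^{\sigma_x\vartheta}\,\mathrm{diag}(U,U^*)^{-1}$ and $Z=U\sinh\vartheta\,U^T$, so that $Q_{++}=Q_{--}^*=1+2ZZ^\dagger$. The Jacobian of the singular value decomposition of a complex symmetric matrix is precisely the radial factor in Eq.~(\ref{Haar}). Thus $\rmd g$ induces the flat measure on $Z$, and the exponent in Eq.~(\ref{mid}) equals $-\alpha\sum_ic_i-2\alpha\sum_{ij}c_i|Z_{ij}|^2$. At fixed $c$, the entries $Z_{ij}$ with $i\le j$ are independent complex Gaussians of variance
\begin{equation}\label{var}
v_{ij}=\frac{1+\delta_{ij}}{2\alpha(c_i+c_j)} .
\end{equation}
Integrating them out gives a factor proportional to $\prod_ic_i^{-1}\prod_{i<j}(c_i+c_j)^{-1}$. This cancels part of the Jacobian in Eq.~(\ref{mid}) and leaves $\prod_{i<j}|c_i-c_j|\prod_ie^{-\alpha c_i}$ on $c_i\ge1$. We conclude that
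\begin{equation}\label{key}
c_i=1+y_i/\alpha,
\end{equation}
with the $y_i$ once more distributed according to the Laguerre ensemble.

In the midpoint frame, the right and left decaying subspaces are spanned by $(\cosh\frac\theta2,-\sinh\frac\theta2)$ and $(\sinh\frac\theta2,\cosh\frac\theta2)$. These are orthogonal, so $2g^{-1}\Pi g=1+c^{-1}\sigma_z-\tanh\theta\,\sigma_x$. Using $g^{-1}\sigma_z=\sigma_zg^\dagger$, we find
\begin{equation}\label{Gmid}
2\Gamma=g\,\big(\sigma_z+c^{-1}-\tanh\theta\,\sigma_x\sigma_z\big)\,g^\dagger,\qquad
\cR\equiv\Gamma+\Gamma^\dagger-\sigma_z=g\,c^{-1}g^\dagger .
\end{equation}
Equations (\ref{var})--(\ref{Gmid}) give the full distribution of the local Green matrix. The midpoint drops out of $\tr\sigma_z\Gamma\sigma_z\Gamma^\dagger=\sum_ic_i^{-2}$, which is the total transmission between the two halves. Equations (\ref{XJ}) and (\ref{key}) then yield
\begin{equation}
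\tilde X=\frac1N\Big\langle\sum_i\frac1{(s+y_i/\xi)^2}\Big\rangle ,
\end{equation}
whose inverse Laplace transform is the width law (\ref{R1}).

We next calculate the areas. By Eq.~(\ref{Gamma}), $\cR_{-+}=r_RM+(Mr_L)^\dagger$ and $\tr\cR=2N+4\,\mathrm{Re}\tr(M-1)$. The overall phase of $r_L$ is uniform, so any analytic function of $r_L$ that vanishes at $r_L=0$ averages to zero. Equation (\ref{BF}) therefore becomes
\begin{equation}\label{areas}
N\tilde\cB(0)=\av{\|\cR_{-+}\|^2},\qquad N\tilde\cF(0)=\tfrac14\,\mathrm{var}\,(\tr\cR).
\end{equation}
Moreover, $4\|\cR_{-+}\|^2=\tr\cR^2-\tr(\cR\sigma_z)^2=\tr(c^{-1}Q)^2-2\sum_ic_i^{-2}$.

Let $\mathbb E$ be the average at fixed $c$, and put $m_i=1+2\sum_jv_{ij}$. The mean of $Q_{++}$ is $\mathrm{diag}(m_i)$, and
\begin{equation}\label{second}
\mathbb E|(Q_{++})_{ij}|^2=\delta_{ij}m_i^2+4\sum_kv_{ik}v_{jk},\qquad
\mathbb E|(Q_{+-})_{ij}|^2=2v_{ij}(m_i+m_j).
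\end{equation}
The first formula is Wick's theorem. For the second, multiply $g$ on the right by the group element with infinitesimal off-diagonal blocks $\varepsilon=\varepsilon^T$ and $\varepsilon^*$. Then $\delta Q_{+-}=\varepsilon Q_{--}+Q_{++}\varepsilon$ and $\delta\tr cQ=\sum_{ij}(c_i+c_j)\varepsilon_{ij}(Q_{+-})^*_{ij}+\text{c.c.}$ Invariance of $\rmd g$ requires $\mathbb E\,\delta Q_{+-}=\frac\alpha2\mathbb E[Q_{+-}\,\delta\tr cQ]$, and the coefficient of $\varepsilon_{ij}$ is the stated result.

Define $S_n=\sum_i(y_i+\alpha)^{-n}$. The terms in Eq.~(\ref{second}) combine into squares:
\begin{equation}
\tfrac12\,\mathbb E\tr(c^{-1}Q)^2=\sum_k\Big(\frac{m_k}{c_k}+2\sum_i\frac{v_{ik}}{c_i}\Big)^2
=\sum_k\frac1{c_k^2}\Big(1+S_1+\frac1{y_k+\alpha}\Big)^2 .
\end{equation}
For the forward peak, $\tr\cR=2\sum_ic_i^{-1}+4\sum_{ij}|Z_{ij}|^2/c_i$ is a sum of independent terms at fixed $c$. Its conditional variance is $2\alpha^2(S_2^2+S_4)$ and its conditional mean is $2N+2\alpha\cD$, where $\cD=\frac12(S_1^2+S_2)+S_1-N/\alpha$. Consequently,
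\begin{subequations}\label{moments}
\begin{align}
2N\tilde\cB(0)&=\alpha^2\langle S_1^2S_2+2S_1S_3+2S_1S_2+2S_3+S_4\rangle,\\
N\tilde\cF(0)&=\alpha^2\langle\cD^2+\tfrac12(S_2^2+S_4)\rangle .
\end{align}
\end{subequations}

These averages reduce to the one-point functions $h_n=\langle S_n\rangle$. Integration by parts in the Laguerre ensemble gives the loop equation
\begin{equation}\label{loop}
\alpha\langle\cD\,\Phi\rangle=-\Big\langle\sum_i\frac{y_i}{y_i+\alpha}\,\frac{\partial\Phi}{\partial y_i}\Big\rangle .
\end{equation}
Note that $\partial_\alpha S_n=-nS_{n+1}$. We take, in turn, the first and second $\alpha$-derivatives of the case $\Phi=1$, the case $\Phi=S_2$, and the $\alpha$-derivative of the case $\Phi=S_1$:
\begin{subequations}
\begin{align}
L_1&\equiv\langle S_1S_2\rangle=N/\alpha^2-h_2-h_3,\\
L_2&\equiv\langle S_2^2+2S_1S_3\rangle=2N/\alpha^3-2h_3-3h_4,\\
L_3&\equiv\langle S_1^2S_2+S_2^2+2S_1S_2\rangle=(2Nh_2+4h_3)/\alpha-4h_4,\\
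L_4&\equiv\langle3S_1^2S_2+S_2^2+2S_1S_3+4S_1S_2\rangle
=2(Nh_1+h_2)/\alpha^2+(2Nh_2+4h_3)/\alpha-6h_4 .
\end{align}
\end{subequations}
The first three terms in Eq.~(\ref{moments}a) add up to $(4L_1+L_2-3L_3+2L_4)/3$. The case $\Phi=\cD$ gives $\langle\cD^2\rangle=\langle(S_1+1)(S_2/\alpha-S_3)+S_3/\alpha-S_4\rangle$, which equals $\frac12\langle S_2^2+S_4\rangle$ by the equations for $L_1$ and $L_2$. Also $\langle S_2^2\rangle=L_3+(L_2-L_4-2L_1)/3$. Hence
\begin{subequations}\label{laplace}
\begin{align}
\tfrac32N\tilde\cB(0)&=N+\frac N{2\alpha}+Nh_1+\Big(1-\frac{N\alpha}2-\alpha^2\Big)h_2-\alpha h_3,\\
\tfrac32N\tilde\cF(0)&=\frac N\alpha-N-Nh_1+(\alpha^2+2N\alpha-1)h_2+4\alpha h_3-3\alpha^2h_4 .
\end{align}
\end{subequations}
By Eq.~(\ref{f}), $(n-1)!\,h_n=N\int_0^\infty\rmd\tau\,e^{-\alpha\tau}\tau^{n-2}f(\tau)$. Inverting Eq.~(\ref{laplace}) term by term, with $f(0)=0$ and $f'(0)=1$, proves Eqs.~(\ref{R2}) and (\ref{R4}).

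The CFS height needs a different argument. By Eqs.~(\ref{BF}) and (\ref{Gamma}), $\tilde\cF_0$ is $2/N$ times the variance per unit length of $\int\rmd x\,\tr[M(x)-1]$, where $M(x)$ refers to a cut at $x$. Take a long sample $(0,L)$ at complex energy $\epsilon$. Let $\mathsf t$ be its transmission matrix, and $r(x)$ the reflection matrix of $(0,x)$ seen from the right. The wave equation gives, in the Stratonovich sense,
\begin{equation}\label{riccati}
\partial_xr=2i\epsilon r-iB-irB^*r,\qquad
\ln\det\mathsf t=iN\epsilon L-i\int_0^L\rmd x\,\tr rB^* .
\end{equation}
Because $\av{B^*B^*}=0$, converting the last integral to It\^o form only adds the constant $-NL/2\ell$ to $\ln\det\mathsf t$.

On the other hand, cutting the sample at $x$ and inserting a propagation phase $\varphi$ gives $\det\mathsf t\propto e^{iN\varphi}/\det(1-e^{2i\varphi}r_Lr_R)$. Summing over $x$ yields the Friedel formula $\partial_\epsilon\ln\det\mathsf t=i\int\rmd x\,\tr(2M-1)$. Comparison with Eq.~(\ref{riccati}) shows that
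\begin{equation}
2\int_0^L\rmd x\,\tr(M-1)=-\int_0^L\rmd x\,\tr(\partial_\epsilon r\,B^*),
\end{equation}
with an It\^o integral on the right. The It\^o isometry and Eq.~(\ref{noise}) give $\tilde\cF_0=\av{\|\partial_\epsilon r\|^2}/N\xi$ for $L\to\infty$.

The correlator $\av{\tr r(\epsilon)r^\dagger(\epsilon')}$ is analytic in $\epsilon$ and $\epsilon'^*$, and is unchanged by a common real shift of the energies. It thus depends only on $s=-i(\epsilon-\epsilon'^*)$, and its value at $\epsilon=\epsilon'=is/2$ identifies it as $\langle\sum_iy_i/(y_i+s\xi)\rangle$. This continuation was used for reflected pulses in Ref.~\cite{Titov}. The two energy derivatives act on it as $\partial_s^2$, that is, as multiplication by $t^2$. We obtain $\cF_0(t)=(\tau^2/N)\langle\sum_iy_ie^{-\tau y_i}\rangle$, which is Eq.~(\ref{R3}).

For a single mode, the whole CBS profile can be found. Set $\eta=1+2\lambda$ and $\gamma=s\ell/2$, so that the stationary density is $\mathsf p(\eta)=2\gamma e^{-2\gamma(\eta-1)}$ on $\eta\ge1$. Let $\eta(x)$ refer to the half guide $(x,\infty)$ and $\eta'$ to $(-\infty,0)$. A right-moving source at the origin sends a current $j(0)=|M|^2(1-|r_R|^2)$ to the right, whose average over the phase of $r_L$ is $(\eta'+1)/[\eta(0)+\eta']$. Equation (\ref{current}) gives $\partial_xj=-s\eta j$, and the left-moving intensity is $j(\eta-1)/2$. For $x>0$, therefore,
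\begin{equation}\label{FK}
\tilde\cB(x)=\av{\frac{\eta'+1}{\eta(0)+\eta'}\;e^{-s\int_0^x\eta(x')\rmd x'}\,[\eta(x)-1]} .
\end{equation}
The process $\eta(x)$ is stationary and reversible, with generator (\ref{gen}), so the Feynman--Kac formula applies. A direct calculation gives
\begin{equation}
e^{-\gamma\eta}(\mathcal L-s\eta)\,e^{\gamma\eta}=-\mathcal H/\ell,\qquad
\mathcal H=-\partial_\eta(\eta^2-1)\partial_\eta+\gamma^2(\eta^2-1).
\end{equation}
Let $\mathcal E$ be the integral operator on $L^2(1,\infty)$ with kernel $e^{-\gamma\eta\eta'}$. Since $\gamma\mathcal E^2$ has kernel $e^{-\gamma(\eta+\eta')}/(\eta+\eta')$, Eq.~(\ref{FK}) is the scalar product
\begin{equation}
\tilde\cB(x)=4\gamma^3e^{4\gamma}\,\Big((\eta+1)e^{-\gamma\eta},\ \mathcal E^2e^{-\mathcal H|x|/\ell}\,(\eta-1)e^{-\gamma\eta}\Big).
\end{equation}

The two operators commute, because $\mathcal He^{-\gamma\eta\eta'}=[2\gamma\eta\eta'-\gamma^2(\eta^2-1)(\eta'^2-1)]e^{-\gamma\eta\eta'}$ is symmetric in $\eta$ and $\eta'$. This is the mechanism found by Slepian and Pollak for prolate spheroidal functions \cite{Slepian}. The spectrum $\chi_n$ of $\mathcal H$ is discrete and simple, so its normalized eigenfunctions $w_n$, regular at $\eta=1$, satisfy $\mathcal Ew_n=\mu_nw_n$. Evaluate this equation and its derivative at $\eta=1$, where $2w_n'=-\chi_nw_n$. This gives $(w_n,e^{-\gamma\eta})=\mu_nw_n(1)$ and $(w_n,\eta e^{-\gamma\eta})=\chi_n\mu_nw_n(1)/2\gamma$. Thus
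\begin{equation}\label{shape}
\tilde\cB_q(s)=2\gamma\ell\,e^{4\gamma}\sum_n\mu_n^4\,w_n(1)^2\,\frac{\chi_n(\chi_n^2-4\gamma^2)}{\chi_n^2+q^2\ell^2}.
\end{equation}
All these Lorentzians have positive weight, since $\mathcal H\ge2\gamma\eta$. Together with Eq.~(\ref{rho}), Eq.~(\ref{shape}) determines the CBS background, contrast and shape for every $\Delta k$ and $t$.

Let us now examine the crossover in a wide guide, $N\gg1$, at fixed $z=4N/\tau\simeq2\xi^2/Dt$. Only the smallest $y_i$ contribute to Eq.~(\ref{f}). In the variable $\kappa=\sqrt{8Ny}$, their density is $\frac\kappa2[J_0^2(\kappa)+J_1^2(\kappa)]-\frac12J_0(\kappa)J_1(\kappa)$ \cite{edge}. Weber's integral $\int_0^\infty\rmd\kappa\,\kappa J_n^2e^{-\kappa^2/2z}=ze^{-z}I_n(z)$, together with $2J_0J_1=-(J_0^2)'$, gives the universal width law
\begin{equation}\label{wide}
\frac{X(t)}\xi=2e^{-z}\big[I_0(z)+I_1(z)\big]-\frac{1-e^{-z}I_0(z)}{z}.
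\end{equation}
In this limit $K=\partial_z(zf)$ and $f''=O(N^{-2})$, so Eqs.~(\ref{R2})--(\ref{R4}) become
\begin{subequations}\label{limits}
\begin{align}
12\,\xi\,\cB(0,t)&=3+e^{-z}\big[(3z+5)I_0+(3z+4)I_1\big],\\
\cF_0(t)&=e^{-z}(I_0+I_1),\\
6\,\xi\,\cF(0,t)&=3+e^{-z}(I_0+2I_1).
\end{align}
\end{subequations}
The first line coincides with the return probability of Khalaf and Ostrovsky, Eqs.~(11) and (12b) of Ref.~\cite{KO}. The second is the form factor of Ref.~\cite{Marinho}. Both were derived by supersymmetry, and they are independent checks of our finite-$N$ formulas.

In the diffusive regime $z\gg1$, Eq.~(\ref{wide}) gives $X\simeq\sqrt{4Dt/\pi}-Dt/2\xi$. The first term corresponds to the Gaussian width $(2Dt)^{-1/2}$ of Ref.~\cite{Cherroret}, and the second is the weak localization correction. Likewise, Eq.~(\ref{contrast}) gives $C_{\rm CBS}\simeq(2D\Delta k^2t)^{-1/2}$, their contrast for $d=1$ and $\Delta k\,X\gg1$. By Eq.~(\ref{limits}c), the CFS contrast of such a packet has already reached three quarters of its final value during diffusion. A small forward peak is therefore not by itself evidence of localization.

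The approach to localization can be read off for any $N$. The smallest $y_i$ is exponentially distributed with rate $N$ and is independent of the spacings, whose density vanishes linearly at zero. Hence $f=\tau(N+\tau)^{-1}[1+O(\tau^{-2})]$, and at long times
\begin{equation}\label{late}
X\simeq\xi\Big(1-\frac{N\xi}t\Big),\qquad
\cF_0\simeq1-\frac{2N\xi}t,\qquad
\cB(0,\infty)=\cF(0,\infty)=\frac2{3\xi}.
\end{equation}
The CBS width thus freezes at exactly $1/\xi$, and for $\Delta k\,\xi\gg1$ both contrasts freeze at $2\sqrt{2\pi}/(3\Delta k\,\xi)$. These CBS values agree with the known final density profile \cite{Gogolin}.

For comparison, the self-consistent theory of a wire gives $s\tilde\cB_q=[1+q^2D(s)/s]^{-1}$, with $D(s)/D=1-\sqrt{D(s)/s}/\xi$. Since $D(s)/s$ is then analytic at $s=0$, the width would freeze exponentially fast, and the final Lorentzian would have $\cB(0,\infty)=1/2\xi$. That theory misses the $1/t$ relaxation in Eq.~(\ref{late}) and underestimates the residual contrast by a quarter.

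We close with the experimental scales. For a single mode and a potential with correlations proportional to $e^{-x^2/2\zeta^2}$, the Born approximation gives $\ell_s/\ell=e^{-2k_0^2\zeta^2}$. For $^{87}$Rb with $\zeta=0.2\,\mu$m and $k_0\zeta=1.1$, this ratio is $0.09$ and $v\simeq4\,$mm/s. Choosing $\ell_s=5\,\mu$m gives $\xi\simeq110\,\mu$m and $\xi/v\simeq30\,$ms, comparable to or below the scales probed in Ref.~\cite{Billy}. Because Eq.~(\ref{twin}) holds at all times, the two peaks together determine $\xi$ before the cloud has stopped expanding, without knowledge of $N$. Our solution is restricted to guides. The full line shape for $N>1$, and the corresponding crossover in unbounded two- and three-dimensional potentials, remain open.

\end{document}
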